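# A short proof of the whirl–curl–Bruhat decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Pylyavskyy decomposed the totally nonnegative part of the rational unipotent loop group of $GL_n$ into cells, and parametrized the cells by networks on a cylinder. Their proof rests on structure theory developed in two earlier papers. We give a short self-contained proof. One row operation, repeated, produces all the factors in their final order. Termination and uniqueness are read off from the smallest pole of the loop and from the positions at which rows end.

## 1. Introduction

Fix $n\ge1$. Let $U$ be the group of real upper unitriangular matrices $X=(x_{ij})_{i,j\in\mathbb Z}$ with $x_{i+n,j+n}=x_{ij}$. Put
$$X_{ij}(t)=\sum_m x_{i,j+mn}\,t^m .$$
The map $X\mapsto X(t)=(X_{ij}(t))_{1\le i,j\le n}$ is multiplicative and identifies $U$ with the unipotent loop group. Call $X$ *rational* if the entries of $X(t)$ are rational functions, and *banded* if they are polynomials. The rational matrices form a subgroup. Let $U^{\rm rat}_{\ge0}$ be the set of rational $X$ that are *totally nonnegative*, meaning that every minor $\Delta_{I,J}(X)$ is nonnegative.

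Regard $\alpha\in\mathbb R^n$ as an $n$-periodic sequence, with *radius* $|\alpha|=\alpha_1\cdots\alpha_n$. Let $S_\alpha$ have entries $\alpha_i$ in positions $(i,i+1)$ and zeros elsewhere. Set
$$M(\alpha)=1+S_\alpha,\qquad N(\alpha)=(1-S_\alpha)^{-1}.$$
The $(i,j)$ entry of $N(\alpha)$ is $\alpha_i\cdots\alpha_{j-1}$ for $j\ge i$. When all $\alpha_i>0$, the matrix $M(\alpha)$ is a *whirl* and $N(\alpha)$ is a *curl*. For $n\ge2$, the *Chevalley generator* $u_i(c)$ is $M(\alpha)$ with $\alpha_j=c$ for $j\equiv i \pmod n$ and $\alpha_j=0$ otherwise.

The affine symmetric group $\tilde S_n$ is generated by the permutations $s_i$ of $\mathbb Z$ that exchange $j$ and $j+1$ for all $j\equiv i$. For $n=1$ it is trivial. Finally, put
$$\Omega^a=\{(\alpha^1,\dots,\alpha^a)\in(\mathbb R^n_{>0})^a:\ |\alpha^1|\ge\dots\ge|\alpha^a|\}.$$
For $a\ge1$ this is an open-closed cell $\mathbb R_{\ge0}^{a-1}\times\mathbb R_{>0}^{a(n-1)+1}$. Its coordinates are the differences of consecutive radii, the last radius, and the first $n-1$ entries of each $\alpha^s$.

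**Theorem A.** *Let $a,b\ge0$, and let $i_1\cdots i_\ell$ be a reduced word for $w\in\tilde S_n$. The map*
$$(\boldsymbol\alpha,c,\boldsymbol\beta)\longmapsto N(\alpha^1)\cdots N(\alpha^a)\;u_{i_1}(c_1)\cdots u_{i_\ell}(c_\ell)\;M(\beta^1)\cdots M(\beta^b)\tag{1}$$
*is injective on $\Omega^a\times\mathbb R_{>0}^\ell\times\Omega^b$. Its image $U_{\ge0}^{a,b,w}$ does not depend on the reduced word, and*
$$U^{\rm rat}_{\ge0}=\bigsqcup_{a,b,w}U_{\ge0}^{a,b,w}.$$

The terms in the next statement are defined in §6.

**Theorem B.**

1. *$U^{\rm rat}_{\ge0}$ is the set of matrices of networks on the cylinder with nonnegative weights.*
2. *There are reduced networks of every type $(a,b,w)$. For any such network, the matrices of its positive weightings are exactly the elements of $U_{\ge0}^{a,b,w}$. Two positive weightings have the same matrix if and only if they are related by local moves, that is, by the monodromy action.*

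Together these give all three parts of the main total positivity theorem of Lam and Pylyavskyy [1, §1.2; Theorems 8.4, 8.5, 8.10, 8.12]. The separate results of [1] on crystals and general surfaces are not treated here.

### Previous work

The only proof of the full statement that I know is the one in [1]. It imports three results.

- Existence uses the classification of totally nonnegative loops that are not totally positive [2, Theorem 5.7].
- Uniqueness uses the canonical form of an arbitrary totally nonnegative unipotent loop [2, Proposition 8.2, Theorem 8.3]. This involves infinite products of whirls and curls, and an entire factor.
- The middle factor uses [3, Theorem 3.4], which is deduced from a description of all nonvanishing minors on each Bruhat cell.

The theory in [2] relies in turn on Cryer's criterion for total nonnegativity, on total nonnegativity of Schur complements, and on commutation relations for whirls and curls.

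The case $n=1$ of Theorem A goes back to Aissen, Schoenberg and Whitney [4], and the finite-dimensional analogue is due to Lusztig [5]. Earlier factorization theorems for banded and block Toeplitz matrices are in [6, 7]. Angarone [8] uses Temperley–Lieb immanants to represent banded totally nonnegative block Toeplitz matrices by cylindrical networks, allowing rectangular blocks.

### What is new

The theorems are known. The contribution is a proof that needs none of the results above. It has three ingredients.

1. We track only minors on consecutive rows. Their nonnegativity is preserved by one row operation and by an *automorphism* that exchanges whirls and curls. The same operation therefore extracts all three kinds of factor from the left, already in the order (1). Theorem A then needs no criterion for total nonnegativity and no commutation relation involving whirls or curls.
2. The operation lowers the order of the smallest pole of $X(t)$. This one lemma shows that the curls are finite in number, positive, ordered by radius and unique. It replaces both the classification and the canonical form.
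3. An explicit formula, (6) below, recovers $b$ and $w$. It replaces the description of nonvanishing minors.

Several ideas are borrowed, and all are reproved. The row operation and its link to the radius of convergence come from [4] and, in periodic form, [2, §5]. Our automorphism is the anti-automorphism of [2, Lemma 4.5] composed with a reflection. The use of braid relations and cancellation in §5 follows [3, 5]. Pushing a crossing around the cylinder is the idea of [1, §6].

### Standard facts used

- **Jacobi's identity.** If $A$ is indexed by a finite interval $T$ and $\det A=1$, then $\Delta_{L,K}(A^{-1})=(-1)^{\sum K+\sum L}\Delta_{T\setminus K,T\setminus L}(A)$.
- **The word property** [9, Theorem 3.3.1]. Any two reduced words for $w$ are connected by braid moves, including commutations. Such moves turn any nonreduced word into one with two equal adjacent letters.
- **The ascent criterion** [9, §8.3]. We have $\ell(ws_i)>\ell(w)$ if and only if $w(i)<w(i+1)$.
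- **Lindström's lemma** [10]. Take an acyclic planar network in a disc, with nonnegative weights, sources ordered down the left side and sinks ordered down the right. Its matrix of path weights is totally nonnegative.

Restriction to the rows and columns in a finite interval is a homomorphism on $U$. It sends whirls, curls and positive Chevalley generators to products of elementary matrices $1+cE_{k,k+1}$ with $c\ge0$. By Cauchy–Binet, **every product of these generators lies in $U^{\rm rat}_{\ge0}$**.

## 2. A row operation and an automorphism

Let $\mathcal P$ be the set of $X\in U$ whose minors on consecutive rows, with arbitrary columns, are all nonnegative. For $X\in\mathcal P$ put $d_i=\sup\{j:x_{ij}\ne0\}$. The entries of $X$ are nonnegative, and
$$x_{ij}\,x_{i+1,k}\ \ge\ x_{ik}\,x_{i+1,j}\qquad(j<k).\tag{2}$$

Taking $j=i+1$ shows that the entries below a positive entry are positive down to the diagonal. Hence $d_i\le d_{i+1}$. If $x_{ik}>0$ and $i\le j<k$, then (2), applied upwards from $x_{jj}=1$, gives $x_{ij}>0$. So row $i$ is positive exactly in the columns $i\le j\le d_i$. Since $d_{i+n}=d_i+n$, either $X$ is banded or every $d_i$ is infinite.

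By (2), the ratio $x_{ij}/x_{i+1,j}$ is nonincreasing for $i<j\le d_{i+1}$. Define
$$\varepsilon_i=\lim_{j\to d_{i+1}}\frac{x_{ij}}{x_{i+1,j}},\qquad X'=(1-S_\varepsilon)X .$$
Here and below, a limit at a finite integer means the value at that integer. Thus $x'_{ij}=x_{ij}-\varepsilon_ix_{i+1,j}$ and
$$X=N(\varepsilon)X'.$$

**Lemma 1.** *If $X\in\mathcal P$, then $X'\in\mathcal P$.*

*Proof.* Take rows $I=[p,k]$ and a set $J$ of $|I|$ columns. Put $d=d_{k+1}$.

If $d$ is finite, then $x'_{ij}=0$ for $i\le k$ and $j\ge d$, because $d_{i+1}\le d$. We may therefore assume $\max J<d$. If $d=\infty$, then for $i\le k$ we have $x'_{ij}/x_{i+1,j}\to0$, while $x_{i+1,j}/x_{k+1,j}\to\varepsilon_{i+1}\cdots\varepsilon_k$. In both cases,
$$\lim_{j\to d}x'_{ij}/x_{k+1,j}=0\qquad(i\in I).$$

Consider the submatrix of $X$ on rows $I\cup\{k+1\}$ and columns $J\cup\{j\}$, where $j>\max J$. Replace rows $p,\dots,k$ in turn by the corresponding rows of $X'$. This does not change the determinant. Expanding along the last column gives
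$$\Delta_{I,J}(X')=\lim_{j\to d}\frac{\Delta_{I\cup\{k+1\},\,J\cup\{j\}}(X)}{x_{k+1,j}}\ \ge\ 0.\qquad\blacksquare$$

For $X\in U$, let $\omega X$ be the matrix with $(i,j)$ entry $(-1)^{j-i}(X^{-1})_{-j,-i}$. Inversion and signed reflection are commuting involutions that reverse products. So $\omega$ is an involutive automorphism of $U$. It preserves rationality, and it exchanges
$$M(\alpha)\ \longleftrightarrow\ N(\bar\alpha),\qquad\text{where }\bar\alpha_i=\alpha_{-i-1}.$$
Note that $|\bar\alpha|=|\alpha|$.

**Lemma 2.** *If $X\in\mathcal P$, then $\omega X\in\mathcal P$.*

*Proof.* Let $I=[p,k]$. If $\min J<p$, then $\Delta_{I,J}(\omega X)=0$. Otherwise choose $T=[p,m]$ containing $I\cup J$. By Jacobi's identity,
$$\Delta_{I,J}(\omega X)=\Delta_{-(T\setminus I),\,-(T\setminus J)}(X).$$
The rows $-(T\setminus I)$ are consecutive. ∎

## 3. Extracting the curls

For rational $X$, let $q_X(t)$ be the least common denominator of the entries of $X(t)$.

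**Lemma 3.** *Let $X\in\mathcal P$ be rational and not banded. Then all $\varepsilon_i>0$, the number $1/|\varepsilon|$ is a root of $q_X$ of least modulus, and $q_{X'}$ is a divisor of $q_X$ of smaller degree.*

*Proof.* As $j\to\infty$,
$$\frac{x_{i,j+n}}{x_{ij}}=\frac{x_{i-n,j}}{x_{ij}}\longrightarrow|\varepsilon| .$$
So every entry of $X(t)$ has radius of convergence $R=1/|\varepsilon|$. Each entry is rational and not a polynomial. Hence $R<\infty$, so all $\varepsilon_i>0$, and each entry has a pole of modulus $R$. Since $|X_{ij}(t)|\le X_{ij}(|t|)$ for $|t|<R$, the point $R$ itself is a pole of each entry.

We have
$$X'_{ij}(t)=X_{ij}(t)-\varepsilon_iX_{i+1,j}(t),\qquad X_{n+1,j}(t)=tX_{1j}(t).$$
Thus $q_{X'}$ divides $q_X$. The ratio of the coefficients of $t^m$ in $X'_{ij}(t)$ and $X_{i+1,j}(t)$ tends to $0$ as $m\to\infty$. The latter series has nonnegative coefficients and tends to $\infty$ as $t\uparrow R$. Therefore
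$$X'_{ij}(t)/X_{i+1,j}(t)\to0\qquad\text{as }t\uparrow R.$$
So $R$ has smaller multiplicity in $q_{X'}$ than in $q_X$. ∎

**Proposition 4.**

1. *Every rational $X\in\mathcal P$ can be written as $N(\alpha^1)\cdots N(\alpha^a)B$, with $\boldsymbol\alpha\in\Omega^a$ and $B\in\mathcal P$ banded.*
2. *A matrix $X$ has at most one such expression with $B$ totally nonnegative.*

*Proof.* (1) Repeat $X\mapsto X'$ until the matrix is banded. By Lemmas 1 and 3, each step removes a curl and lowers the degree of the denominator, so the process stops. No new poles appear, so the successive values of $1/|\varepsilon|$ weakly increase.

(2) Here $X\in U^{\rm rat}_{\ge0}$. If $a\ge1$, then $X\ge N(\alpha^1)$ entrywise. So $a=0$ exactly when $X$ is banded.

Suppose $a\ge1$. The entries of $(1-S_{\alpha^1})X$ are nonnegative, so $\alpha^1_i\le\varepsilon_i$ for all $i$. On the other hand, the entries of $N(\alpha)(t)$ are geometric series with denominator $1-|\alpha|t$. Hence $q_X$ divides $\prod_s(1-|\alpha^s|t)$. By Lemma 3, $|\varepsilon|$ is one of the radii $|\alpha^s|$, so $|\varepsilon|\le|\alpha^1|$.

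These inequalities force $\alpha^1=\varepsilon$, which depends only on $X$. Cancel $N(\alpha^1)$ and repeat. ∎

## 4. Banded matrices

For a nonzero, finitely supported row vector $h$, let $e(h)$ be the position of its last nonzero entry. We say that $h$ *ends* there. Say that $W\in U$ has *exact width* $m$ if row $i$ ends at $i+m$ for every $i$. In that case
$$e(hW)=e(h)+m.\tag{3}$$
A product of $b$ whirls has exact width $b$.

We will also use the usual relations
$$u_i(x)u_i(y)=u_i(x+y),\qquad u_i(x)u_j(y)=u_j(y)u_i(x)\quad(j\not\equiv i\pm1),\tag{4}$$
and, for $n\ge3$,
$$u_i(x)\,u_{i+1}(y)\,u_i(z)=u_{i+1}\!\Big(\frac{yz}{x+z}\Big)\,u_i(x+z)\,u_{i+1}\!\Big(\frac{xy}{x+z}\Big).\tag{5}$$
They follow by direct multiplication. The substitution in (5) is an involution of $\mathbb R^3_{>0}$.

**Proposition 5.** *Every banded $B\in\mathcal P$ equals $Z\,M(\beta^1)\cdots M(\beta^b)$, where $Z$ is a product of Chevalley generators with positive parameters and $\boldsymbol\beta\in\Omega^b$.*

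*Proof.* We keep applying the same row operation. For a banded matrix in $\mathcal P$, we have $\varepsilon_i>0$ exactly when $d_i=d_{i+1}$. Since $d_{i+n}=d_i+n$, some $\varepsilon_k$ vanishes, and then
$$N(\varepsilon)=u_{k+1}(\varepsilon_{k+1})\cdots u_{k+n-1}(\varepsilon_{k+n-1}).$$
The operation shortens row $i$ if $\varepsilon_i>0$, and leaves it unchanged otherwise. After finitely many steps we reach $B=ZW$, where $Z$ is as required and $W\in\mathcal P$ has $\varepsilon=0$. The numbers $d_i(W)$ then increase strictly, so by periodicity $W$ has some exact width $m$.

By Lemma 2, Proposition 4(1) applies to $\omega W$. Applying $\omega$ to the resulting factorization gives
$$W=M(\beta^1)\cdots M(\beta^b)\,Y,$$
with $\boldsymbol\beta\in\Omega^b$, $Y\in\mathcal P$ and $Y^{-1}$ banded.

Row $i$ of $W$ is a positive combination of rows $i,\dots,i+b$ of $Y$. Hence $d_{i+b}(Y)=d_i(W)$, and $Y$ has exact width $m-b\ge0$. Apply (3) to $Y$, with $h$ equal to row $0$ of $Y^{-1}$. This gives $0=e(h)+m-b$, where $e(h)\ge0$. So $m=b$ and $Y=1$. ∎

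**Proposition 6.** *Let $B=u_{i_1}(c_1)\cdots u_{i_\ell}(c_\ell)\,W$, where $i_1\cdots i_\ell$ is a reduced word for $w$, all $c_k>0$, and $W$ has exact width $b$. Then*
$$w(j-b)=\min\{e(h):\ e(hB)=j\}\qquad(j\in\mathbb Z).\tag{6}$$
*In particular, $B$ determines $b$ and $w$.*

*Proof.* By (3), it suffices to prove (6) for $W=1$. We construct a basis $(h_j)_{j\in\mathbb Z}$ of the finitely supported row vectors such that
$$e(h_j)=w(j),\qquad e(h_jB)=j.$$
This implies (6). Indeed, if $h=\sum\lambda_kh_k$, then
$$e(hB)=\max\{k:\lambda_k\ne0\},\qquad e(h)=\max\{w(k):\lambda_k\neq0\}.$$

For $\ell=0$, take the standard basis. Now pass from $B$ to $Bu$, where $u=u_i(c)$, $c>0$ and $w(i)<w(i+1)$. Right multiplication by $u$ adds $c$ times coordinate $j$ to coordinate $j+1$, for every $j\equiv i$.

For each such $j$, the vector $h_jBu$ ends at $j+1$. So we can choose $g=h_{j+1}-\lambda h_j$ such that $gBu$ vanishes at $j+1$. Since $gB$ ends at $j+1$, this cancellation requires a nonzero coordinate $j$. Thus $gBu$ ends at $j$. Also $e(g)=w(j+1)$, because $w(j)<w(j+1)$. Replacing each pair $(h_j,h_{j+1})$ by $(g,h_j)$ gives the required basis for $Bu$ and $ws_i$.

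Finally, $\sum_{j=1}^n\big(w(j-b)-j\big)=-nb$. So (6) determines $b$, and then $w$. ∎

## 5. Proof of Theorem A

By (4), (5) and the word property, the image of (1) does not depend on the reduced word. For the same reason, any product of positive Chevalley generators can be rewritten along a reduced word with positive parameters. Since $U^{\rm rat}_{\ge0}\subset\mathcal P$, Propositions 4(1) and 5 show that the cells cover $U^{\rm rat}_{\ge0}$. We saw in §1 that they are contained in it.

Now let $X$ be a product (1). Proposition 4(2) determines $a$, $\boldsymbol\alpha$ and the remaining banded factor $B$. Proposition 6 determines $b$ and $w$. So the cells are disjoint.

Fix the reduced word and suppose that
$$u_{i_1}(c_1)\cdots u_{i_\ell}(c_\ell)\,W=u_{i_1}(\tilde c_1)\cdots u_{i_\ell}(\tilde c_\ell)\,\tilde W,$$
where $W$ and $\tilde W$ are products of whirls. If $c\ne\tilde c$, we may cancel equal initial factors and assume $c_1>\tilde c_1$. Cancelling $u_{i_1}(\tilde c_1)$ leaves two positive factorizations of one matrix whose reduced words have different lengths. This contradicts Proposition 6.

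Hence $c=\tilde c$ and $W=\tilde W$. Finally, Proposition 4(2), applied to $\omega W=N(\bar\beta^1)\cdots N(\bar\beta^b)$, determines $\boldsymbol\beta$. ∎

## 6. Networks

### Definitions

We recall the model of [1]. A *network* $\Gamma$ is a finite system of oriented curves, called *wires*, on a cylinder. They meet transversally at finitely many double points, called *crossings*, each of which has a real weight. Exactly $n$ wires are open, running from sources on the left boundary to sinks on the right. The others are closed.

Draw a crossing with both wires pointing east. The wire from northwest to southeast is its *highway*. A *highway path* is a directed path that, at each crossing, either turns or goes straight along the highway. Its weight is the product of the weights of the crossings where it goes straight.

Equivalently, replace each crossing by two disjoint eastward arcs, and join the upper arc to the lower one by a directed *bridge* carrying the weight. The arcs form disjoint curves, which we call *strands* (the snake paths and cycles of [1]). Highway paths are the directed paths along strands and bridges. Every bridge leaves a strand on its right side and reaches a strand on its left side.

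Lift to the universal cover, a vertical strip, and number the open strands downwards by $\mathbb Z$, starting from a fixed source. Source $i$ and sink $i$ are the ends of strand $i$. The $(i,j)$ entry of the *matrix of $\Gamma$* is the total weight of the highway paths from source $i$ to sink $j$. Concatenating networks multiplies their matrices.

Starting from $n$ parallel open wires, we obtain three kinds of *block*.

| Block | Matrix | Sink of the wire from source $j$ |
|---|---|---|
| one crossing of wires $i$ and $i+1$ | $u_i(c)$ | $s_i(j)$ |
| a *curl*: one closed wire going around downwards | $N(\alpha)$ | $j-1$ |
| a *whirl*: one closed wire going around upwards | $M(\beta)$ | $j+1$ |

Here $\alpha_i$ or $\beta_i$ is the weight of the bridge from strand $i$ to strand $i+1$. A path can take any number of successive bridges in a curl, and at most one in a whirl.

### Proof of Theorem B(1)

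A closed strand misses the open strands, so it bounds a disc. The bridges attached to it from outside all point in or all point out. Thus no path from a source to a sink meets that disc, and closed strands can be ignored.

Every remaining bridge goes from some strand $i$ to strand $i+1$. The lifted graph is therefore acyclic, and a path from source $i$ to sink $j$ uses exactly $j-i$ bridges. So the entries of the matrix are finite sums, and the matrix lies in $U$. For nonnegative weights it is totally nonnegative, by Lindström's lemma.

Let $A(t)$ be the weighted adjacency matrix of the remaining graph on the cylinder, with an extra factor $t$ on the bridges from strand $n$ to strand $1$. The loop $X(t)$ of the network is a submatrix of $(1-A(t))^{-1}$, so it is rational.

Conversely, by Theorem A, every element of $U^{\rm rat}_{\ge0}$ is the matrix of a concatenation of blocks. ∎

### Local moves

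The local moves of [1, §3.1] are the following operations and their inverses.

- **(XM)** Merge two crossings that bound an empty bigon with equally directed sides, adding their weights.
- **(XR)** Replace a crossing of weight $0$ by its two arcs.
- **(YB)** Move a wire across a crossing, flipping an empty triangle that is not an oriented cycle. Its three weights, listed in the order given by its directed sides, change as in (5).
- **(CR)** Delete an oriented cycle that bounds an empty disc.
- **(WC)** Replace a whirl $\beta$ followed by a curl $\alpha$ with a curl $\alpha'$ followed by a whirl $\beta'$, where
$$(\alpha'_i,\beta'_i)=\frac{\alpha_i+\beta_i}{\alpha_{i+1}+\beta_{i+1}}\,(\alpha_{i+1},\beta_{i+1}).$$

All five moves preserve the matrix. The first three take place in a disc. They preserve the path weights across it, by the $2\times2$ and $3\times3$ identities underlying (4) and (5). Move (CR) deletes a closed strand and its bridges. For (WC), we have $\alpha'+\beta'=\alpha+\beta$ and $\alpha'_i\beta_{i+1}=\beta'_i\alpha_{i+1}$. These equations say that
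$$(1-S_{\alpha'})(1+S_\beta)=(1+S_{\beta'})(1-S_\alpha),$$
which is $M(\beta)N(\alpha)=N(\alpha')M(\beta')$.

Move (WC) keeps the sums $\alpha_i+\beta_i$ and shifts the ratios $\alpha_i/\beta_i$. So, like (YB), it is a bijection on positive weightings.

**Lemma 7.** *Take two adjacent curls, or two adjacent whirls, with positive weights and different radii. Local moves produce a positive weighting of the same network in which the two radii are exchanged.*

*Proof.* Number the open wires cyclically in the direction of the two closed wires. Let open wire $k$ meet first the weight $x_k$ and then the weight $y_k$. Consider the recurrence
$$r_{k+1}=(1+y_kr_k)/x_k.$$
One full turn gives $r_{k+n}=A_k+(|y|/|x|)\,r_k$ with $A_k>0$. Since $|x|\ne|y|$, there is a periodic solution, and all its terms have the sign of $|x|-|y|$. Put $p_k=1/r_k$. Then
$$p_k+y_k=x_k\,p_k/p_{k+1}>0.$$

Using the inverses of (XR) and (XM), insert two crossings of the closed wires just before open wire $1$, with weights $-p_1$ and $p_1$. Push the second crossing through wires $1,\dots,n$ by (YB). The $k$-th move is
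$$(p_k,\ x_k,\ y_k)\longmapsto\Big(y_k\frac{p_{k+1}}{p_k},\ \ x_k\frac{p_k}{p_{k+1}},\ \ p_{k+1}\Big).$$
The first two outputs are the new weights on wire $k$, and the third belongs to the moving crossing.

That crossing returns with weight $p_1$, and cancels the crossing of weight $-p_1$ by (XM) and (XR). The new weights are positive, and their products telescope to $|y|$ and $|x|$. ∎

### Proof of Theorem B(2)

A network is *reduced* if no wire crosses itself and any two wires cross as few times as their homology classes allow. As in [1], we disregard isolated contractible loops. In a reduced network on the cylinder, the closed wires are disjoint, each crosses every open wire once, and two lifts of open wires cross at most once.

A reduced network has *type* $(a,b,w)$ if it has $a$ curls and $b$ whirls, and the wire ending at sink $j+b$ starts at source $w(j)+a$. (We normalize $w$ to agree with (1). The permutation written in [1, Theorem 8.12] is $j\mapsto w^{-1}(j-a)+a$.)

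**Standard networks.** Call a network *standard* if it consists of $a$ curl blocks, then the crossing blocks of a reduced word for $w$, then $b$ whirl blocks. By the ascent criterion, a word is reduced exactly when no two lifted wires in its diagram cross twice. So a standard network is reduced, and by the table it has type $(a,b,w)$.

Its matrix is the product (1), with no condition on the radii. By Lemma 7, local moves turn any positive weighting into one with $\boldsymbol\alpha\in\Omega^a$ and $\boldsymbol\beta\in\Omega^b$. By Theorem A, these sorted weightings correspond bijectively to $U^{a,b,w}_{\ge0}$. Since local moves preserve the matrix, this proves the theorem for standard networks.

**Arbitrary reduced networks.** We first check that a reduced network is a concatenation of blocks. A thin neighbourhood of a closed wire is a block. Take one of the remaining annuli that contains a crossing. In its universal cover, number the wires by their starting points, and let $f(i)$ be the first wire crossed by wire $i$, when there is one. Choose $i$ with $|f(i)-i|$ minimal. By symmetry, suppose $j=f(i)>i$.

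Wires $i$ and $j$ cut off a triangle along the left boundary, and its side on wire $i$ is uncrossed. A wire starting outside the triangle cannot enter it, since it would have to cross wire $j$ twice. If $j>i+1$, then wire $i+1$ must leave the triangle, so $i+1<f(i+1)\le j$. This contradicts minimality. Hence $j=i+1$, the triangle is empty, and its apex splits off as a crossing block. Repeating this splits the annulus into blocks.

Now (YB) moves a crossing block past a closed wire, and (WC) moves a whirl past a curl. So we can bring all curls to the left and all whirls to the right. These moves preserve the endpoints of the wires and the crossing numbers of their lifts. The result is therefore a standard network of the same type. The moves also preserve the matrix and are bijections on positive weightings, so the theorem follows from the standard case. ∎
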